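\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{The heat flow of $p$-harmonic maps with initial data of small mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p>2$ we prove that the heat flow of $p$-harmonic maps from $\R^n$ into a closed Riemannian manifold is globally well-posed for initial maps that are small in BMO, and locally well-posed for initial maps that are small in local BMO. The initial map need not have finite energy. Existence and the smoothing estimates are proved for all $1<p<\infty$.
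\end{abstract}

\section{Introduction}

Fix $n\ge1$ and $1<p<\infty$. Let $N$ be a closed smooth Riemannian manifold, regarded as a submanifold of $\R^l$. We write $\Pi$ for the nearest point projection of a tubular neighborhood onto $N$, and $A(y)$ for the restriction of $-D^2\Pi(y)$ to $T_yN$. Up to sign $A$ is the second fundamental form, and its values are normal to $N$. The critical points of the energy
$$E_p(u)=\frac1p\int|\nabla u|^p$$
among maps into $N$ are called $p$-harmonic maps. On $\R^n$, the negative gradient flow of $E_p$ is
\begin{align}
\partial_tu-\dv(|\nabla u|^{p-2}\nabla u)&=|\nabla u|^{p-2}A(u)(\nabla u,\nabla u)
&&\text{in }\R^n\times(0,T),\label{flow}\\
u|_{t=0}&=u_0&&\text{on }\R^n.\label{ic}
\end{align}

For $p=2$ this is the flow of Eells and Sampson \cite{ES}. For $p\ne2$ the system is degenerate or singular, and it has been studied mainly on compact domains. Global weak solutions were constructed by Chen, Hong and Hungerb\"uhler \cite{CHH} for spheres and by Hungerb\"uhler \cite{H1} for homogeneous targets. For $p=n$, Hungerb\"uhler \cite{H2} treated arbitrary targets and data in $W^{1,n}$. Global regular solutions are known for nonpositively curved targets \cite{M1,FR1}, for regular data of small energy \cite{FR2}, and for data in a generalized regular ball \cite{AD}. Misawa \cite{M2} obtained global partially regular solutions for large data. Weak solutions are in general not unique \cite{H3}. In all these works the initial map has finite $p$-energy.

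Much rougher data can be handled when $p=2$. Building on the theorem of Koch and Tataru \cite{KT} for the Navier--Stokes equations, Koch and Lamm \cite{KL} proved well-posedness for data of small oscillation, and Wang \cite{W} did so for data that are small in BMO. Since (\ref{flow}) is invariant under $u(x,t)\mapsto u(rx,r^pt)$, BMO is a critical space for every $p$. However, the proofs in \cite{KL,W} are contraction arguments based on the heat kernel, and for $p\neq2$ there is no Duhamel formula. The closest result known to us is that of Kazaniecki, \L asica, Mazowiecka and Strzelecki \cite{KLMS}. It is conditional: regularity estimates are derived for a given solution that is assumed to be small in BMO at all times.

To our knowledge, it has remained open for every $p\ne2$ whether smallness of the \emph{initial map} in BMO yields a regular solution, and whether that solution is unique. We answer both questions for $p>2$, and the first one for $1<p<2$.

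In what follows, cubes are half-open and have sides parallel to the axes. For a cube $Q$ we denote by $\ell(Q)$ its side length and by $f_Q$ the mean of $f$ over $Q$, and we put $\widehat Q=Q\times(0,\ell(Q)^p)$.

\begin{definition}
For $0<R\le\infty$ and $f\in L^1_{loc}(\R^n)$, set
$$[f]_{\BMO_R}=\sup_{\ell(Q)\le R}\frac1{|Q|}\int_Q|f-f_Q|.$$
The subscript is omitted when $R=\infty$. We write $f\in{\rm VMO}$ if $[f]_{\BMO_R}\to0$ as $R\to0$.
\end{definition}

For $0<T\le\infty$, let $X_T$ be the set of continuous maps $u:\R^n\times(0,T)\to N$ for which
\begin{equation}\label{X}
[u]_{X_T}=\sup_{0<t<T}t\,\|\nabla u(t)\|_{L^\infty}^p+\sup_{\ell(Q)^p\le T}\frac1{|Q|}\iint_{\widehat Q}|\nabla u|^p
\end{equation}
is finite. For $p=2$ this is the class used in \cite{KL,W}. A map $u\in X_T$ is a \emph{solution} of (\ref{flow})--(\ref{ic}) if (\ref{flow}) holds in the sense of distributions and $u(t)\to u_0$ in $L^1_{loc}$ as $t\to0$.

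We begin with existence.

\begin{Theorem}\label{local}
Let $1<p<\infty$. There are $\epsilon_0=\epsilon_0(n,p,N)\in(0,\frac12)$ and positive constants $c,C$, depending only on $n$ and $p$, with the following property. Let $0<R\le\infty$ and $0<\epsilon\le\epsilon_0$, and let $u_0:\R^n\to N$ satisfy $[u_0]_{\BMO_R}\le\epsilon$. Then (\ref{flow})--(\ref{ic}) has a solution $u\in X_T$ with $T=c\,\epsilon^{2-p}R^p$, and
\begin{equation}\label{est}
\|\nabla u(t)\|_{L^\infty}\le C\epsilon^{2/p}t^{-1/p},\qquad [u(t)]_{\BMO_R}\le C\epsilon\qquad(0<t<T).
\end{equation}
Moreover, $[u]_{X_T}\le C\epsilon^2$ if $p\ge2$, and $[u]_{X_T}\le C\epsilon^2|\log\epsilon|$ if $p<2$. In particular, every $u_0:\R^n\to N$ in ${\rm VMO}$ admits a solution on some time interval.
\end{Theorem}

The case $R=\infty$ deserves a separate statement.

\begin{Theorem}\label{global}
Let $1<p<\infty$. If $u_0:\R^n\to N$ satisfies $[u_0]_{\BMO}\le\epsilon\le\epsilon_0$, then (\ref{flow})--(\ref{ic}) has a solution $u\in X_\infty$, and (\ref{est}) holds for all $t>0$.
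\end{Theorem}

Uniqueness rests on the following stability estimate.

\begin{Theorem}\label{stab}
Let $p\ge2$. There are $\eta>0$ and $C>0$, depending only on $n,p,N$, with the following property. Let $0<R<\infty$, and let $u,v\in X_{R^p}$ be solutions with initial values $u_0,v_0$ such that
$$\max\big\{[u_0]_{\BMO_R},\,[v_0]_{\BMO_R},\,[u]_{X_{R^p}},\,[v]_{X_{R^p}}\big\}\le\eta.$$
Then for all $x_0\in\R^n$ and $0<t<R^p$,
\begin{equation}\label{stabest}
\frac1{R^{n}}\int_{\R^n}|u(t)-v(t)|^2e^{-\frac{|x-x_0|}R}\,dx
\le C\Big(\frac1{R^{n}}\int_{\R^n}|u_0-v_0|^4e^{-\frac{|x-x_0|}R}\,dx\Big)^{\frac12}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{wp}
Let $p\ge2$, and decrease $\epsilon_0$ if necessary. The solution in Theorem \ref{local} or \ref{global} is the only solution in $X_T$ with initial value $u_0$ that satisfies $[u]_{X_\tau}\le\eta$ for some $\tau\in(0,T]$. For fixed $\epsilon$ and $R$, convergence of such initial maps in $L^1_{loc}$ implies convergence of the solutions, locally uniformly in $\R^n\times(0,T)$.
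\end{Theorem}

By the Poincar\'e inequality, the local results apply whenever $\nabla u_0\in L^n(\R^n)$, and the global ones apply when $\|\nabla u_0\|_{L^n}$ is small. The global results also apply to $u_0(x)=\gamma(\epsilon\log|x|)$, where $\gamma$ is a closed geodesic of unit speed and $\epsilon$ is small. This map is discontinuous, and its energy near the origin is infinite if $p\ge n$. For $p\ge2$, uniqueness shows that a $0$-homogeneous map which is small in BMO evolves self-similarly. We do not prove uniqueness for $1<p<2$, since our argument needs an upper bound for $|\nabla u|^{p-2}$.

The smallness of $[u]_{X_\tau}$ in Theorem \ref{wp} cannot be dropped. Let $p>2$ and $N=S^1\subset\mathbb C$, and put
$$\Theta(s)=\int_{-\infty}^s\Big(b-\frac{(p-2)\sigma^2}{2p(p-1)}\Big)_+^{\frac1{p-2}}d\sigma,$$
with $b>0$ chosen so that $\Theta(+\infty)=2\pi$. Then $((\Theta')^{p-1})'=-s\Theta'/p$. Hence $\exp(i\Theta(x_1t^{-1/p}))$ is a nonconstant solution in $X_\infty$ with initial value $1$.

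We now describe the proofs. Existence comes from an a priori bound for both terms of (\ref{X}). Each term is used to improve the other, through a weighted $L^q$ estimate and the Bochner inequality. The obstacle to uniqueness is the factor $|\nabla u|^p\sim1/t$ in the energy inequality for the difference of two solutions, which is not integrable at $t=0$. For maps with small image, such a factor can be absorbed by a convex function of the map, an idea that goes back to J\"ager and Kaul \cite{JK}. A map that is small in BMO need not have small image, so we center the convex function at a Varopoulos extension \cite{V} of the initial data. The resulting errors are supported on a Carleson family of boxes. We remove them with an exponential weight of the kind used by Aronson \cite{A}. Our weight may become unbounded as $t\to0$, but it stays locally square integrable, and this suffices.

Section 2 collects facts about BMO and Carleson measures. Section 3 contains the a priori estimates, and Section 4 the construction of the weight. Theorems \ref{local} and \ref{global} are proved in Section 5, and Theorems \ref{stab} and \ref{wp} in Section 6.

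\section{Review of BMO and Carleson measures}

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $n$ and $p$. We fix $\kappa>0$ such that
\begin{equation}\label{kappa}
|A(y)(\xi,\xi)|\le\kappa|\xi|^2,\qquad |(y-y')^\perp|\le\kappa|y-y'|^2
\end{equation}
for $y,y'\in N$ and $\xi\in T_yN$, where $\perp$ denotes the component normal to $T_yN$. For the dilated manifold $\lambda^{-1}N$, (\ref{kappa}) holds with $\lambda\kappa$ in place of $\kappa$.

The first lemma is standard. Part (i) is the John--Nirenberg inequality \cite{JN}, part (ii) is elementary, and (iii) follows from (i) and (ii) by joining cubes with chains.

\begin{Lemma}\label{bmo}
Let $[f]_{\BMO_R}\le\epsilon$ and $1\le q<\infty$. The following hold with $C=C(n,q)$.
\begin{itemize}
\item[(i)] $\int_Q|f-f_Q|^q\le C\epsilon^q|Q|$ if $\ell(Q)\le R$.
\item[(ii)] $|f_Q-f_{Q'}|\le C\epsilon$ if $\overline Q\cap\overline{Q'}\ne\emptyset$ and $\frac12\ell(Q)\le\ell(Q')\le\ell(Q)\le R$.
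\item[(iii)] $[f]_{\BMO_{kR}}\le Ck\epsilon$ for $k\ge1$. If $Q$ has center $0$ and side $L\le R$, then
$$\int_{\R^n}|f-f_Q|^qe^{-|x|/L}\,dx\le C\epsilon^qL^n.$$
\end{itemize}
\end{Lemma}

A family $\mathcal B$ of dyadic cubes of side at most $1$ is a \emph{Carleson family with constant $C_*$} if
$$\sum_{Q\in\mathcal B,\ Q\subset Q_0}|Q|\le C_*|Q_0|\qquad\text{for every dyadic cube }Q_0.$$

\begin{Lemma}\label{carl}
(i) Let $Q_0$ be a dyadic cube, and let $\mu$ be a measure with $\mu(\widehat Q)\le\Lambda|Q|$ for all dyadic $Q\subset Q_0$. Let $q\ge1$ and $s>0$, and let $U$ be the union of the boxes $\widehat Q$ over all dyadic $Q\subset Q_0$ with $|f|_Q>s$. Then
$$\mu(U)\le\Lambda s^{-q}\int_{Q_0}|f|^q.$$
(ii) Let $\mathcal B$ be a Carleson family with constant $C_*$. There is $\gamma_0=\gamma_0(n,C_*)>0$ such that
$$\int_{\R^n}\exp\Big(\gamma_0\sum_{Q\in\mathcal B}{\bf 1}_{3Q}(x)-|x|\Big)dx\le C(n).$$
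\end{Lemma}
\pf In (i), the maximal cubes are disjoint and satisfy $s^q|Q|\le\int_Q|f|^q$. For (ii), let $\mathcal B'$ consist of the dyadic cubes that touch a member of $\mathcal B$ of the same size. This is a Carleson family with constant $9^nC_*$, and $\sum_{\mathcal B}{\bf 1}_{3Q}\le3^n\sum_{\mathcal B'}{\bf 1}_Q$. The function $\sum_{\mathcal B'}{\bf 1}_Q$ has dyadic BMO seminorm at most $2\cdot9^nC_*$, and mean at most $9^nC_*$ on each unit dyadic cube. Apply the dyadic John--Nirenberg inequality on these cubes and sum. \qed

The upper part of $\widehat Q$ is the Whitney box
$$W_Q=Q\times\big[2^{-p}\ell(Q)^p,\ \ell(Q)^p\big).$$
If $Q_0$ is dyadic, the boxes $W_Q$ with $Q\subset Q_0$ dyadic form a partition of $\widehat Q_0$. The next lemma shows that on $W_Q$ a solution stays near the mean of its initial value.

\begin{Lemma}\label{whit}
Let $Q$ be a cube of side $\ell$. Let $u$ be continuous and solve $\partial_tu=\dv G+S$ in $\widehat Q$, with $u(t)\to u_0$ in $L^1(Q)$ and $[u_0]_{\BMO_\ell}\le\epsilon$. Suppose that
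$$|\nabla u|\le Mt^{-\frac1p},\qquad|G|\le M^{p-1}t^{\frac1p-1},\qquad\iint_{\widehat Q}|S|\le b|Q|.$$
Then $|u-(u_0)_Q|\le C(M+M^{p-1}+b+\epsilon)$ on $W_Q$.
\end{Lemma}
\pf Take $0\le\zeta\in C_c^\infty({\rm int}\,Q)$ with $\int\zeta=1$ and $\zeta+\ell|\nabla\zeta|\le C/|Q|$. For $(x,t)\in W_Q$ we have
$$\Big|u(x,t)-\int\zeta u(t)\Big|\le CM,\qquad\Big|\int\zeta u_0-(u_0)_Q\Big|\le C\epsilon.$$
By the equation,
$$\Big|\int\zeta u(t)-\int\zeta u_0\Big|\le\frac C\ell\int_0^{\ell^p}M^{p-1}s^{\frac1p-1}ds+Cb\le C(M^{p-1}+b).$$
Adding the three bounds proves the lemma. \qed

\section{Basic estimates for the regularized flow}

Throughout this section $1<p<\infty$. For $\delta>0$ we put
$$\Gamma=\delta+|\nabla u|^2,\qquad a=\Gamma^{\frac{p-2}2},\qquad V=a|\nabla u|^2,$$
and consider the strictly parabolic system
\begin{equation}\label{reg}
\partial_tu-\dv(a\nabla u)=S,\qquad S=aA(u)(\nabla u,\nabla u).
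\end{equation}
Note that $|a\nabla u|\le\Gamma^{(p-1)/2}$ and $|S|\le\kappa V$. We use the following known result; see \cite{FR1,H2}. The continuation criterion comes from the interior H\"older estimate for the gradient \cite{DF,D} and Schauder theory.

\begin{Lemma}\label{short}
Let $u_0:\R^n\to N$ be smooth and periodic. Then (\ref{reg}) has a smooth periodic solution $u:\R^n\times[0,T_\delta)\to N$ with $u(0)=u_0$, such that either $T_\delta=\infty$ or $\nabla u$ is unbounded on $\R^n\times[0,T_\delta)$.
\end{Lemma}

Let $M\ge4$ and $\Lambda\ge1$ be constants to be chosen, and set
$$L=M^{p-1},\qquad q=4np.$$
For $T<T_\delta$ we say that $(H_T)$ holds if
$$t^{\frac1p}\,\Gamma^{\frac12}\le M\ \text{ for }0<t\le T,\qquad\iint_{\widehat Q}V\le\Lambda|Q|\ \text{ for }\ell(Q)^p\le T.$$
If $(H_T)$ holds, $\kappa\Lambda\le1$ and $[u_0]_{\BMO_{T^{1/p}}}\le1$, then Lemma \ref{whit} gives $K=K(n,p,M)$ such that
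\begin{equation}\label{K}
|u-(u_0)_Q|\le K\quad\text{on }W_Q,\qquad\ell(Q)^p\le T.
\end{equation}

In the next two lemmas we assume that
\begin{equation}\label{norm}
(H_1)\text{ holds},\qquad\delta\le1,\qquad\kappa\Lambda\le1,\qquad[u_0]_{\BMO_L}\le1.
\end{equation}
We let $\varphi(x)=e^{-|x|/L}$, and let $y_0$ be the mean of $u_0$ over the cube with center $0$ and side $L$. It is essential that the constant $C_1$ below does not depend on $M$ or $\Lambda$.

\begin{Lemma}\label{Lq}
There are $C_1=C_1(n,p)$ and $\kappa_1=\kappa_1(n,p,M,\Lambda)>0$ such that, if (\ref{norm}) holds and $\kappa\le\kappa_1$, then
\begin{equation}\label{Lqest}
\sup_{0\le t\le1}\int_{\R^n}|u(t)-y_0|^q\varphi+\int_0^1\!\!\int_{\R^n}V\varphi\le C_1L^n.
\end{equation}
\end{Lemma}
\pf Let $\Psi(y)=(1+|y-y_0|^2)^{q/2}$. Then $|D\Psi|\le q\Psi^{1-1/q}\le q\Psi$ and $D^2\Psi\ge q\,{\rm Id}$. Multiply (\ref{reg}) by $D\Psi(u)\varphi$ and integrate. Since $|a\nabla u||\nabla\varphi|\le t^{1/p-1}\varphi$ by the choice of $L$, the function $I(t)=\int\Psi(u(t))\varphi$ satisfies
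$$I'+q\int V\varphi\le q\,t^{\frac1p-1}I+q\kappa\int V\,\Psi(u)^{1-\frac1q}\varphi.$$
Lemma \ref{bmo}(iii) gives $I(0)\le CL^n$. By Gronwall's inequality, the left side of (\ref{Lqest}) is at most
\begin{equation}\label{gron}
CL^n+C\kappa\int_0^1\!\!\int_{\R^n}V\big(1+|u-y_0|^{q-1}\big)\varphi.
\end{equation}

To bound the last integral, let $Q_0$ be a unit dyadic cube and put $d\mu=V\,dx\,dt$. Suppose that $(x,t)\in W_Q$, with $Q\subset Q_0$ dyadic, and that $|u(x,t)-(u_0)_{Q_0}|>K+s$. By (\ref{K}), the mean of $|u_0-(u_0)_{Q_0}|$ over $Q$ then exceeds $s$. Lemmas \ref{carl}(i) and \ref{bmo}(i) therefore give
$$\mu\big(\widehat Q_0\cap\{|u-(u_0)_{Q_0}|>K+s\}\big)\le C\Lambda s^{-q}\qquad(s>0).$$
Together with $\mu(\widehat Q_0)\le\Lambda$, this bounds the integral of $|u-(u_0)_{Q_0}|^{q-1}$ over $\widehat Q_0$ with respect to $\mu$. Hence
$$\iint_{\widehat Q_0}V\big(1+|u-y_0|^{q-1}\big)\le C(n,p,M,\Lambda)\int_{Q_0}\big(1+|u_0-y_0|^q\big).$$
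Since $L\ge1$, the values of $\varphi$ on $Q_0$ are comparable. Summing over $Q_0$ and using Lemma \ref{bmo}(iii), we see that the integral in (\ref{gron}) is at most $C(n,p,M,\Lambda)L^n$. It remains to choose $\kappa_1$ small. \qed

\begin{Lemma}\label{grad}
There is $M_0=M_0(n,p)$ with the following property. For $M\ge M_0$ there is $\kappa_2=\kappa_2(n,p,M,\Lambda)>0$ such that, if (\ref{norm}) holds and $\kappa\le\kappa_2$, then $\Gamma(0,1)\le M^2/4$.
\end{Lemma}
\pf We take $\kappa_2\le\kappa_1$ and $M_0^{p-1}\ge4$. Put
$$r=M^{-\frac12},\qquad\sigma=M^{2-p}r^2=M^{1-p},\qquad P=B_r(0)\times(1-\sigma,1].$$
By $(H_1)$, we have $\Gamma\le4M^2$ for $\frac12\le t\le1$.

\medskip\noindent{\it Step 1. An upper bound for the mean of $V$ on $P$.}
Let $\omega$ be the maximum of $|u-y_0|$ on $\overline{B_2}\times[\frac12,1]$, attained at $(x,t)$. If $\omega\ge1$, then $|u(t)-y_0|\ge\omega/2$ on the ball of radius $1/(4M)$ about $x$, and (\ref{Lqest}) gives $\omega^qM^{-n}\le CL^n$. So in all cases
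$$\omega\le CM^{np/q}=CM^{\frac14}.$$
Choose a cutoff $0\le\psi\le1$ that equals $1$ on $P$, vanishes for $|x|\ge2r$ and for $t\le1-2\sigma$, and satisfies $r|\nabla\psi|+\sigma|\partial_t\psi|\le C$. Testing (\ref{reg}) with $(u-y_0)\psi$ gives
\begin{equation}\label{upper}
\frac1{|P|}\iint_PV\le C\Big(\frac{\omega^2}\sigma+\frac{M^{p-1}\omega}r+\kappa\omega M^p\Big)\le CM^p\big(M^{-\frac14}+\kappa M^{\frac14}\big).
\end{equation}

\medskip\noindent{\it Step 2. The Bochner inequality.}
We write $u_\alpha=\partial_\alpha u$ and sum over repeated indices. Differentiate (\ref{reg}) in $x_\beta$ and multiply by $u_\beta$. This gives
$$\tfrac12\partial_t\Gamma=\tfrac12\partial_\alpha(a^{\alpha\beta}\partial_\beta\Gamma)-a|\nabla^2u|^2-\frac{p-2}4\,\frac{a|\nabla\Gamma|^2}\Gamma+u_\beta\cdot\partial_\beta S,$$
where
$$a^{\alpha\beta}=a\Big(\delta_{\alpha\beta}+(p-2)\frac{u_\alpha\cdot u_\beta}\Gamma\Big).$$
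The eigenvalues of $(a^{\alpha\beta})$ lie between $\min\{1,p-1\}a$ and $\max\{1,p-1\}a$. Since $|\nabla\Gamma|^2\le4\Gamma|\nabla^2u|^2$, the two middle terms add up to at most $-\min\{1,p-1\}a|\nabla^2u|^2$. Since $S$ is normal to $N$,
$$u_\beta\cdot\partial_\beta S=-\Delta u\cdot S\le\sqrt n\,\kappa a\Gamma|\nabla^2u|.$$
Young's inequality now yields
\begin{equation}\label{boch}
\partial_t\Gamma-\partial_\alpha(a^{\alpha\beta}\partial_\beta\Gamma)\le C\kappa^2\Gamma^{\frac{p+2}2}.
\end{equation}

\medskip\noindent{\it Step 3. Conclusion.}
Suppose that $\Gamma(0,1)>M^2/4$, and let $h=(\Gamma-M^2/8)_+$. Replace $a^{\alpha\beta}$ by $M^{p-2}\delta_{\alpha\beta}$ on the set $\{h=0\}$. By (\ref{boch}), $h$ is a weak subsolution on $P$ of a divergence form equation with right side $C\kappa^2M^{p+2}$, whose coefficients have eigenvalues comparable to $M^{p-2}=r^2/\sigma$. Moser's local maximum estimate \cite{Mo}, applied after rescaling $P$ to a unit cylinder, gives
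$$\frac{M^2}8\le h(0,1)\le C\Big(\frac1{|P|}\iint_Ph^2\Big)^{\frac12}+C\sigma\kappa^2M^{p+2}.$$
If $\kappa_2$ is small, the last term is at most $M^2/16$. As $h\le4M^2$, it follows that $|P\cap\{h>0\}|\ge c|P|$. On $\{h>0\}$ we have $\Gamma\ge2\ge2\delta$, so $V\ge\frac12\Gamma^{p/2}\ge cM^p$ there. Thus the mean of $V$ on $P$ is at least $cM^p$. This contradicts (\ref{upper}) if first $M_0$ is chosen large and then $\kappa_2$ small. \qed

We now fix the constants, in this order:
$$M=\max\{M_0,4\},\qquad\Lambda=2e^{\sqrt n}\max\{C_1,1\}L^n,\qquad\kappa_0=\min\Big\{\kappa_1,\kappa_2,\frac1\Lambda,\frac1{K+2}\Big\}.$$
All of them depend only on $n$ and $p$.

\begin{Lemma}\label{apriori}
Let $\kappa\le\kappa_0$ and $0<R<\infty$, and put $T_*=(R/L)^p$. Let $u_0:\R^n\to N$ be smooth and periodic with $[u_0]_{\BMO_R}\le1$, and let $\delta\le T_*^{-2/p}$. Then $T_\delta>T_*$, $(H_{T_*})$ holds, and $[u(t)]_{\BMO_R}\le C$ for $0\le t\le T_*$.
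\end{Lemma}
\pf Suppose that $(H_T)$ holds for some $T\le T_*$ with $T<T_\delta$. For $x_0\in\R^n$ and $r^p\le T$, the map $u(x_0+rx,r^pt)$ solves (\ref{reg}) with $\delta r^2$ in place of $\delta$, and it satisfies (\ref{norm}). Applying Lemmas \ref{Lq} and \ref{grad} to all these maps, we find that $(H_T)$ holds with $M/2$ and $\Lambda/2$ in place of $M$ and $\Lambda$.

Since $u$ is smooth and periodic, the best constants in $(H_T)$ are continuous in $T$ and tend to $0$ as $T\to0$. Hence $(H_T)$ holds for all $T\le T_*$ with $T<T_\delta$. Lemma \ref{short} then shows that $T_\delta>T_*$.

Finally, let $t\le T_*$ and $\ell(Q)\le R/L$. The mean oscillation of $u(t)$ on $Q$ is at most $C$. This follows from the rescaled form of (\ref{Lqest}) if $t\le\ell(Q)^p$, and from the gradient bound otherwise. Lemma \ref{bmo}(iii) extends the bound to $\ell(Q)\le R$. \qed

\section{Construction of the weight}

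In this section $0<t<1$ and $\rho=t^{1/p}$, and all dyadic cubes have side at most $1$. For a family $\mathcal B$ of such cubes, $\chi_{\mathcal B}$ denotes the indicator function of $\bigcup_{Q\in\mathcal B}W_Q$.

The first lemma is a version of the extension theorem of Varopoulos \cite{V}; see also \cite[Chapter VIII]{G}. We include the stopping time proof, because we need to know where the derivatives are supported.

\begin{Lemma}\label{varo}
Let $f$ be a bounded vector valued function with $[f]_{\BMO_1}\le\epsilon$. There are a smooth function $Z$ on $\R^n\times(0,1)$ and a Carleson family $\mathcal B$ with constant $C(n)$ such that
$$|Z-f_Q|\le C\epsilon\ \text{ on }W_Q\text{ for all dyadic }Q,\qquad\rho|\nabla Z|+t|\partial_tZ|\le C\epsilon\chi_{\mathcal B}\ \text{ a.e.}$$
\end{Lemma}
\pf Define a family $\mathcal P$ of stopping cubes as follows. All unit dyadic cubes belong to $\mathcal P$. If $P\in\mathcal P$, then so do the maximal dyadic $Q\subset P$ with $|f-f_P|_Q>2\epsilon$. These cubes fill at most half of $P$. Hence $\mathcal P$ is a Carleson family with constant $2$. If $\pi(Q)$ denotes the smallest stopping cube containing $Q$, then $|f_Q-f_{\pi(Q)}|\le2\epsilon$.

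Call $Q$ and $Q'$ neighbors if the closures of $W_Q$ and $W_{Q'}$ meet. In that case $\overline Q\cap\overline{Q'}\neq\emptyset$, and the sides differ by a factor of at most $2$. So $|f_{\pi(Q')}-f_Q|\le C\epsilon$ by Lemma \ref{bmo}(ii). In the variables $(x,\rho)$, the boxes $W_Q$ form a Whitney decomposition. Thus there is a smooth partition of unity $\{\psi_Q\}$ with $\rho|\nabla\psi_Q|+t|\partial_t\psi_Q|\le C$, such that $\psi_{Q'}$ vanishes on $W_Q$ unless $Q'$ is a neighbor of $Q$. Set
$$Z=\sum_Q\psi_Qf_{\pi(Q)},$$
and let $\mathcal B$ consist of those $Q$ that have a neighbor $Q'$ with $\pi(Q')\ne\pi(Q)$. If $Q\notin\mathcal B$, then $Z$ is constant on $W_Q$. The two stated estimates follow.

It remains to prove that $\mathcal B$ is a Carleson family. If $Q\in\mathcal B$ and $Q'$ is as above, some $P\in\mathcal P$ contains exactly one of $Q$ and $Q'$. Then
\begin{equation}\label{touch}
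\overline Q\cap\partial P\ne\emptyset,\qquad\ell(Q)\le2\ell(P).
\end{equation}
For any fixed dyadic $P$, the cubes $Q$ satisfying (\ref{touch}) have total volume at most $C|P|$, because those of side $2^{-i}\ell(P)$ have total volume at most $C2^{-i}|P|$.

Now fix a dyadic $Q_0$, and consider the cubes $Q\in\mathcal B$ contained in $Q_0$. If the associated $P$ has $\ell(P)\ge\ell(Q_0)$, then $\overline Q$ meets $\partial Q_0$, and such cubes have total volume at most $C|Q_0|$. Otherwise $P\subset3Q_0$, and these cubes have total volume at most $C\sum_{P\in\mathcal P,\,P\subset3Q_0}|P|\le C|Q_0|$. \qed

The exponent of our weight is a subsolution of a Hamilton--Jacobi equation.

\begin{Lemma}\label{weight}
For all $C_0,C_*\ge1$ there is $\beta=\beta(n,p,C_0,C_*)>0$ with the following property. For each Carleson family $\mathcal B$ with constant $C_*$ there is a function $m\ge0$ on $\R^n\times(0,1)$, bounded and Lipschitz on $\R^n\times(\tau,1)$ for every $\tau>0$, such that
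\begin{equation}\label{HJ}
t\,\partial_tm+C_0\rho^2|\nabla m|^2+\beta\chi_{\mathcal B}\le0\quad\text{a.e.}
\end{equation}
and
\begin{equation}\label{expm}
\sup_{0<t<1}\int_{\R^n}e^{2m(x,t)-|x|}\,dx\le C(n).
\end{equation}
\end{Lemma}
\pf Let
$$b_Q(x)=\Big(1-\frac{\dist(x,Q)}{\ell(Q)}\Big)_+^2.$$
Then ${\bf 1}_Q\le b_Q\le{\bf 1}_{3Q}$ and $|\nabla b_Q|\le2b_Q^{1/2}/\ell(Q)$. For $0<\gamma\le\gamma_0/2$, with $\gamma_0$ from Lemma \ref{carl}(ii), put
$$m(x,t)=\gamma\sum_{Q\in\mathcal B}b_Q(x)\Big(1-\frac\rho{2\ell(Q)}\Big)_+.$$
Only finitely many generations of cubes contribute when $t>\tau$, and (\ref{expm}) follows from Lemma \ref{carl}(ii).

Let $s_Q=\rho/(2\ell(Q))$ if $\rho<2\ell(Q)$, and $s_Q=0$ otherwise. Put $\Sigma=\sum_{Q\in\mathcal B}s_Qb_Q$. Then, almost everywhere,
$$t\,\partial_tm=-\frac\gamma p\,\Sigma,\qquad\chi_{\mathcal B}\le4\Sigma.$$
Each point lies in $3Q$ for at most $3^n$ cubes of each generation, so $\sum_Qs_Q{\bf 1}_{3Q}\le2\cdot3^n$. By the Cauchy--Schwarz inequality,
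$$\rho^2|\nabla m|^2\le16\gamma^2\Big(\sum_{Q\in\mathcal B}s_Qb_Q^{1/2}\Big)^2\le32\cdot3^n\gamma^2\,\Sigma.$$
Choose $\gamma$ so that also $32\cdot3^nC_0\gamma\le1/(2p)$. Then (\ref{HJ}) holds with $\beta=\gamma/(8p)$. \qed

\section{Proof of Theorems \ref{local} and \ref{global}}

\noindent{\bf Proof of Theorem \ref{local}.}

\medskip\noindent{\it Step 1. Approximation of the initial map.}
For large integers $j$, put $R_j=\min\{R,j\}$. Restrict $u_0$ to $[-j,j]^n$, and extend it by even reflections to a periodic map $f_j$. A cube of side at most $j$ is folded by these reflections into a cube of the same side in $[-j,j]^n$, with multiplicity at most $2^n$. Hence $[f_j]_{\BMO_{R_j}}\le2^{n+1}\epsilon$.

Let $g_j$ be the mollification of $f_j$ at scale $1/j$. It satisfies the same BMO bound. As in \cite{SU,BN}, if $Q$ is the cube of side $1/j$ centered at $x$ and containing the support of the mollifier, then
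$$\dist(g_j(x),N)\le\frac1{|Q|}\int_Q|g_j(x)-f_j(y)|\,dy\le C\epsilon.$$
The projection $\Pi$ is $2$-Lipschitz on a small neighborhood of $N$. So if $\epsilon_0$ is small, the maps $u_{0,j}=\Pi(g_j)$ are smooth and periodic, converge to $u_0$ in $L^1_{loc}$, and satisfy
$$[u_{0,j}]_{\BMO_{R_j}}\le\lambda,\qquad\lambda=C(n)\epsilon\ge\epsilon.$$

We require that $\lambda\le1$ and $\lambda\kappa\le\kappa_0$. The substitution
\begin{equation}\label{scale}
u(x,t)\mapsto\lambda^{-1}u(x,\lambda^{2-p}t),\qquad N\mapsto\lambda^{-1}N,
\end{equation}
preserves (\ref{flow}). In Steps 2 and 3 we work in the new variables, so that $[u_{0,j}]_{\BMO_{R_j}}\le1$ and $\kappa\le\kappa_0$.

\medskip\noindent{\it Step 2. Passage to the limit.}
Put $T_j=(R_j/L)^p$ and $T_*=(R/L)^p$, and choose $\delta_j\to0$ with $\delta_j\le T_j^{-2/p}$. Let $u_j$ be the solution of (\ref{reg}) with $\delta=\delta_j$ and initial value $u_{0,j}$. We write $G_j=a\nabla u_j$, $S_j$ and $V_j$ for the associated quantities. By Lemma \ref{apriori}, $u_j$ exists on $[0,T_j]$ and satisfies $(H_{T_j})$.

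For $t\ge\tau>0$, the functions $\nabla u_j$, $G_j$ and $S_j$ are bounded uniformly in $j$. A spatial mollification of $u_j$ at scale $r$ is therefore within $C(\tau)r$ of $u_j$, and has time derivative at most $C(\tau)(1+1/r)$. So the $u_j$ are equicontinuous, and a subsequence converges locally uniformly in $\R^n\times(0,T_*)$ to a map $u$ with values in $N$.

Let $0\le\psi\in C_c^\infty(\R^n\times(0,T_*))$. Test the difference of the equations for $u_j$ and $u_k$ with $(u_j-u_k)\psi$. This shows that
$$\iint(G_j-G_k):\nabla(u_j-u_k)\,\psi\to0\qquad(j,k\to\infty).$$
As $\delta\to0$, $(\delta+|\xi|^2)^{(p-2)/2}\xi$ converges uniformly on bounded sets to the strictly monotone map $|\xi|^{p-2}\xi$. It follows that $\nabla u_j$ is locally Cauchy in measure. Along a further subsequence, $\nabla u_j\to\nabla u$ almost everywhere. By dominated convergence, $u$ solves (\ref{flow}). With Fatou's lemma we also obtain, for $0<t<T_*$ and $\ell(Q)^p\le T_*$,
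\begin{equation}\label{limit}
t^{\frac1p}\|\nabla u(t)\|_{L^\infty}\le M,\qquad\iint_{\widehat Q}|\nabla u|^p\le\Lambda|Q|,\qquad[u(t)]_{\BMO_R}\le C.
\end{equation}

\medskip\noindent{\it Step 3. The initial value.}
We must exclude a concentration of $S_j$ at $t=0$. Let $\psi\in C_c^\infty(\R^n)$ with $0\le\psi\le1$, and let $D$ be a finite union of unit dyadic cubes containing its support. Let $g$ be a mollification of $u_0$. Choose a dyadic length $\ell_0\le1$ with $\ell_0^p<T_*$, so small that $g$ oscillates by at most $1$ on cubes of side $\ell_0$. Test the equation for $u_j$ with $(u_j-g)\psi$, and use $|G_j|\le M^{p-1}t^{1/p-1}$. For $t<\ell_0^p$ and large $j$ we get
\begin{align*}
\frac12\int|u_j(t)-g|^2\psi+\int_0^t\!\!\int V_j\psi\le{}&\frac12\int|u_{0,j}-g|^2\psi+C_{g,\psi}\,t^{\frac1p}\\
&+\kappa\int_0^t\!\!\int V_j|u_j-g|\psi.
\end{align*}
Since $\kappa(K+2)\le1$, the part of the last integral where $|u_j-g|\le K+2$ is absorbed by the left side. Every other point lies in some $W_Q$, with $Q\subset D$ dyadic and $\ell(Q)\le\ell_0$, and (\ref{K}) shows that $|u_{0,j}-g|_Q>1$. By Lemma \ref{carl}(i), the integral of $V_j$ over these points is at most $\Lambda\|u_{0,j}-g\|_{L^1(D)}$. As $|u_j-g|\le{\rm diam}\,N$, we conclude that
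$$\int|u_j(t)-g|^2\psi\le C'\|u_{0,j}-g\|_{L^1(D)}+2C_{g,\psi}\,t^{\frac1p},$$
with $C'$ independent of $j$, $t$ and $g$. Let $j\to\infty$, then $t\to0$, and then $g\to u_0$. This shows that $u(t)\to u_0$ in $L^2_{loc}$.

\medskip\noindent{\it Step 4. Return to the original variables.}
Undoing (\ref{scale}) gives a solution on $(0,T)$, where $T=\lambda^{2-p}(R/L)^p=c\,\epsilon^{2-p}R^p$. The quantities $t|\nabla u|^p$ and $|\nabla u|^p\,dx\,dt$ are both multiplied by $\lambda^2$. So (\ref{limit}) gives (\ref{est}).

Let $Q$ be a cube whose side $\ell$ satisfies $\ell^p\le T$. The time interval $(0,\ell^p)$ corresponds to $(0,s)$ in the variables of (\ref{limit}), where $s=\lambda^{p-2}\ell^p\le T_*$. If $p\ge2$, then $s\le\ell^p$. Covering $Q$ by cubes of side $s^{1/p}$ gives
$$\iint_{\widehat Q}|\nabla u|^p\le2^n\Lambda\lambda^2|Q|.$$
If $p<2$, we use the second bound in (\ref{limit}) on $(0,\ell^p)$ and the first on $(\ell^p,s)$. This gives
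$$\iint_{\widehat Q}|\nabla u|^p\le\big(\Lambda+(2-p)M^p|\log\lambda|\big)\lambda^2|Q|.$$
The bounds for $[u]_{X_T}$ follow. Finally, if $u_0\in{\rm VMO}$, then $[u_0]_{\BMO_R}\le\epsilon_0$ for some $R>0$. \qed

\noindent{\bf Proof of Theorem \ref{global}.} The proof above includes the case $R=\infty$, in which $T_j\to\infty$ and $T=\infty$. \qed

\section{Proof of Theorems \ref{stab} and \ref{wp}}

Now let $p\ge2$, and let $u,v$ be two solutions. Write $G_u=|\nabla u|^{p-2}\nabla u$, let $S_u$ be the right side of (\ref{flow}), and define $G_v,S_v$ in the same way. We set
$$w=u-v,\qquad z=(u,v),\qquad G=(G_u,G_v),\qquad S=(S_u,S_v),\qquad D=G_u-G_v,$$
so that $\partial_tz=\dv G+S$. In this section
$$g=|\nabla u|+|\nabla v|,\qquad a=g^{p-2},\qquad V=|\nabla u|^p+|\nabla v|^p.$$
The usual inequalities for the map $\xi\mapsto|\xi|^{p-2}\xi$ give
\begin{equation}\label{mono}
D:\nabla w\ge ca|\nabla w|^2,\qquad|D|\le Ca|\nabla w|.
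\end{equation}
We also have
\begin{equation}\label{struct}
G:\nabla z=V,\qquad|G|\le ag,\qquad ag^2\le CV,\qquad|S|\le\kappa V.
\end{equation}
Since $S_u$ and $S_v$ are normal to $N$ at $u$ and $v$ respectively, (\ref{kappa}) gives
\begin{equation}\label{normal}
|w\cdot(S_u-S_v)|\le\kappa^2V|w|^2.
\end{equation}

\noindent{\bf Proof of Theorem \ref{stab}.}
By scaling and translation we may assume that $R=1$ and $x_0=0$. Let $\rho=t^{1/p}$. If $\eta\le2^{-p}$, then
\begin{equation}\label{abound}
g\le\frac1\rho,\qquad a\le\rho^{2-p}=\frac{\rho^2}t.
\end{equation}
The second inequality is where $p\ge2$ is essential.

Apply Lemma \ref{varo} to $z_0=(u_0,v_0)$, for which $[z_0]_{\BMO_1}\le2\eta$. This gives $Z$ and $\mathcal B$. Put $\chi=\chi_{\mathcal B}$ and $Y=z-Z$. Lemma \ref{whit} applies to $u$ and $v$ with $M=\eta^{1/p}$, $b=\kappa\eta$ and $\epsilon=\eta$. Consequently
\begin{equation}\label{Y}
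|Y|\le\omega,\qquad\rho|\nabla Z|+t|\partial_tZ|\le\omega\chi,\qquad\text{where }\omega=C(n,p,\kappa)\,\eta^{\frac1p}.
\end{equation}
Let $\theta=\kappa^2+1$, and assume that $\eta$ is so small that $\theta\omega\le1$. Let $m$ be given by Lemma \ref{weight}, for a constant $C_0=C_0(n,p)$ that is determined below. Define
$$\Phi=\exp\big(\theta|Y|^2+m-|x|\big),\qquad E(t)=\int_{\R^n}|w|^2\Phi\,dx.$$

The function $E$ is locally Lipschitz on $(0,1)$, and $E'=\int\mathcal I\,\Phi\,dx$, where
\begin{align}
\mathcal I={}&-2D:\big(\nabla w+w\otimes\nabla\log\Phi\big)+2w\cdot(S_u-S_v)\nonumber\\
&-2\theta\,G:\Big(|w|^2\nabla Y+Y\otimes\big(\nabla|w|^2+|w|^2\nabla\log\Phi\big)\Big)\label{I}\\
&+2\theta|w|^2\,Y\cdot(S-\partial_tZ)+|w|^2\partial_tm.\nonumber
\end{align}
This is the chain rule applied to $\partial_tz=\dv G+S$, followed by an integration by parts. To justify it, mollify $z$, $G$ and $S$ in $x$. The mollification of $z$ is Lipschitz in $t$ for $t\ge\tau>0$, so the chain rule applies to it. For $t\ge\tau$, the mollifications of $z,\nabla z,G,S$ converge boundedly almost everywhere, and all integrands are $O(e^{-|x|})$. Hence the integrated identity passes to the limit.

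Put $J=|\nabla\log\Phi|$. By (\ref{struct}), we have $G:\nabla Y\ge V-ag|\nabla Z|$. Inserting this and (\ref{mono})--(\ref{normal}) into (\ref{I}), we obtain
\begin{align*}
\mathcal I\le{}&-2ca|\nabla w|^2+Ca|\nabla w||w|\,(J+\theta\omega g)\\
&+|w|^2\Big[(2\kappa^2-2\theta+2\kappa\theta\omega)V+2\theta\omega\,agJ+2\theta\,ag|\nabla Z|+2\theta\omega|\partial_tZ|+\partial_tm\Big].
\end{align*}
By (\ref{abound}) and (\ref{Y}), both $ag|\nabla Z|$ and $\omega|\partial_tZ|$ are at most $\omega\chi/t$. We use Young's inequality on the terms containing $J$ or $|\nabla w|$, and recall that $2\kappa^2-2\theta=-2$. This gives
\begin{equation}\label{I2}
\mathcal I\le|w|^2\Big[\big(-2+2\kappa\theta\omega+C(\theta\omega)^2\big)V+CaJ^2+\frac{4\theta\omega\chi}t+\partial_tm\Big].
\end{equation}
Next,
$$J\le2\theta\omega\,(g+|\nabla Z|)+|\nabla m|+1.$$
So (\ref{struct}), (\ref{abound}) and (\ref{Y}) imply
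$$aJ^2\le C\Big((\theta\omega)^2V+\frac{\theta\omega\chi}t+\frac{\rho^2|\nabla m|^2}t+t^{\frac2p-1}\Big).$$
Substituting this into (\ref{I2}), we arrive at
\begin{align*}
\mathcal I\le|w|^2\Big[&\big(-2+2\kappa\theta\omega+C_0(\theta\omega)^2\big)V\\
&+\frac1t\big(t\,\partial_tm+C_0\rho^2|\nabla m|^2+C_0\theta\omega\chi\big)+C_0t^{\frac2p-1}\Big].
\end{align*}
Here $C_0\ge1$ depends only on $n$ and $p$, and in particular not on $m$. This is the constant that we use in Lemma \ref{weight}.

Now choose $\eta$, and with it $\omega$, so small that
$$2\kappa\theta\omega+C_0(\theta\omega)^2\le2,\qquad C_0\theta\omega\le\beta.$$
Then (\ref{HJ}) gives $E'\le C_0t^{2/p-1}E$. The coefficient is integrable on $(0,1)$, so $E(t)\le CE(\tau)$ for $0<\tau<t<1$. We have $m\ge0$ and $0\le\theta|Y|^2\le1$. By the Cauchy--Schwarz inequality and (\ref{expm}),
\begin{align*}
\int|w(t)|^2e^{-|x|}\le E(t)\le CE(\tau)&\le C\Big(\int|w(\tau)|^4e^{-|x|}\Big)^{\frac12}\Big(\int e^{2m(x,\tau)-|x|}\Big)^{\frac12}\\
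&\le C\Big(\int|w(\tau)|^4e^{-|x|}\Big)^{\frac12}.
\end{align*}
Since $w$ is bounded and $w(\tau)\to u_0-v_0$ in $L^1_{loc}$, letting $\tau\to0$ proves (\ref{stabest}). \qed

\noindent{\bf Proof of Theorem \ref{wp}.}
Choose $\epsilon_0\le\eta$ so small that the solutions of Theorem \ref{local} satisfy $[u]_{X_T}\le\eta$. Let $u$ be such a solution, and let $v\in X_T$ have the same initial value and satisfy $[v]_{X_\tau}\le\eta$. We may assume that $\tau$ is finite and at most $R^p$. By Theorem \ref{stab}, $u=v$ on $(0,\tau)$.

For later times we use (\ref{I}) with $\theta=0$ and $m=0$, which requires no smallness. By (\ref{mono}), (\ref{normal}) and Young's inequality,
\begin{equation}\label{late}
\frac d{dt}\int|w|^2e^{-|x|}\le\int(Ca+2\kappa^2V)|w|^2e^{-|x|}.
\end{equation}
Since $a$ and $V$ are bounded for $t\ge\tau/2$, it follows that $u=v$ on $(0,T)$.

Finally, let $u_{0,k}\to u_0$ in $L^1_{loc}$, with $[u_{0,k}]_{\BMO_R}\le\epsilon$ for all $k$, and let $u_k$ and $u$ be the corresponding solutions. By (\ref{stabest}), (\ref{late}) and (\ref{est}), $u_k(t)\to u(t)$ in $L^2_{loc}$, uniformly for $t$ in compact subsets of $(0,T)$. The gradient bound in (\ref{est}) upgrades this to locally uniform convergence. \qed

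\end{document}
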